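\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\z{\bar z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}
\title{Basic rank and trivial ideals of free binary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $BL_n$ be the variety generated by the free binary Lie algebra on $n$ generators. We prove that over a field of characteristic $0$ all the inclusions $BL_n\subseteq BL_{n+1}$ are strict. The chain also fails to stabilize over any field of characteristic $\neq 2,3$, and for rings. This solves Shirshov's problem on basic rank for binary Lie algebras. Moreover, in characteristic $\neq 2,3$, every free binary Lie algebra of rank at least $3$ has a nonzero ideal with trivial multiplication inside its Lie center. This answers a question of Filippov.
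\end{abstract}
\maketitle

\section{An Introduction}

For a variety of algebras $\mathcal V$, let $\mathcal V_n$ be the subvariety generated by the free algebra of rank $n$. The variety has \emph{infinite basic rank} if the chain $\mathcal V_1\subseteq\mathcal V_2\subseteq\cdots$ does not stabilize. For associative and Lie algebras the chain stops at $n=2$. Shirshov asked what happens for alternative rings and several related classes \cite[Problem 1.159]{DN}. Shestakov \cite{Sh} proved that alternative and Malcev algebras have infinite basic rank, and the strictness of the inclusions was studied in \cite{F3,P,SS}.

We consider the variety $BL$ of \emph{binary Lie} algebras, in which any two elements generate a Lie subalgebra. It contains the Malcev algebras. Shestakov's theorem does not extend to it formally, since an identity of $n$-generated Malcev algebras need not hold in $n$-generated binary Lie algebras. Little is known about the free algebras of $BL$. For instance, Filippov's question whether they contain nonzero nilpotent ideals \cite[Problem 2.106]{DN} is listed as open in the recent paper \cite{AK}.

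We settle both questions. In characteristic $0$ we construct, for every $N\geq 4$, a function $u_N$ which is skew-symmetric in $N$ variables, vanishes in all binary Lie algebras with $N-1$ generators, and is nonzero in one with $N$ generators. This gives
\[
BL_1\subsetneqq BL_2\subsetneqq BL_3\subsetneqq BL_4\subsetneqq\cdots .
\]
The basic rank is also infinite in every characteristic $\neq2,3$, and for rings (Theorem \ref{chain}). Besides, free binary Lie algebras of rank at least $3$ contain nonzero ideals with zero square (Theorem \ref{trivial}).

To separate the varieties we use skew-symmetric functions that behave like derivations in each argument, and we test them on a superalgebra. This technique was used for alternative algebras by Shestakov and Sverchkov \cite{SS}; see also Filippov \cite{F3}. Our test algebra is an extension of the Grassmann envelope of the two-dimensional simple superalgebra from \cite{AS,GSR}. The main work is to find the functions. We do this by a formal version, valid in the free algebra, of the root decomposition used in the finite-dimensional theory \cite{Gr}.

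\section{$\theta$-operation and $\theta$-identities.}

Unless stated otherwise, the ground field $k$ has characteristic $\neq 2,3$. Set $J(a,b,c)=a(bc)+b(ca)+c(ab)$. By Gainov's theorem \cite{Ga}, an algebra is binary Lie if and only if it satisfies $a^2=0$ and $J(a,b,ab)=0$. Linearizing, we see that
\begin{equation}\label{psi}
\psi(a,b,c,d)=J(ab,c,d)+J(a,b,cd)\ \text{ is skew-symmetric.}
\end{equation}
We will often use the fact that a function which is symmetric in $a,b$ and skew-symmetric in $b,c$ is zero.

Let $F$ be the free binary Lie algebra of countable rank. Fix two free generators $x,w$ and set
\[
Da=xa,\qquad \theta(a,b)=J(x,a,b)=D(ab)-Da\cdot b-a\cdot Db .
\]
On the elements of $F$ that are linear in a variable $a\neq x$, the substitution $a\mapsto Da$ is a linear operator. We call it the \emph{weight} of $a$. The weights of $a,b,c,w$ are denoted by $s,t,r,\mu$. Weights commute, so the elements multilinear in given variables form a module over the polynomial ring in their weights.

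An equality holds \emph{at a point}, say at $(s,t)=(\gamma,\delta)$, if it holds after multiplication by a polynomial in the indicated weights that does not vanish at this point. In other words, we localize the module, and such polynomials become \emph{units}. The coordinates of a point may lie in an extension of $k$. We say that an element $p$ \emph{has weight} $v$ if $Dp=vp$, where $v$ is a polynomial in the weights of the variables of $p$.

The following identities hold:
\begin{gather}
\theta(Da,b)=\theta(a,Db),\label{F1}\\
(s-t)J(a,b,c)=\theta(b,ca)-\theta(a,bc),\label{F2}\\
(s-t)(t-r)(r-s)J(a,b,c)=0.\label{Van}
\end{gather}
They are, respectively, $\psi(x,a,x,b)=0$, $\psi(x,a,b,c)=\psi(x,b,c,a)$, and the linearization of $J(a,Da,D^2a)=0$. By \eqref{F1}, the element $(s-t)ab$ has weight $s+t$. In particular, if the weights of $p,q$ differ by a unit, then $\theta(p,q)=0$ and the weight of $pq$ is the sum of their weights. We use this without reference.

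\begin{Prop}\label{theta}
The element $(s-t)\theta(c,ab)$ is annihilated by $r-s-t$ and by $st$.
\end{Prop}
\begin{proof}
The first statement follows from \eqref{F1}. By \eqref{F2},
\[
(t-r)\theta(a,bc)+(r-s)\theta(b,ca)+(s-t)\theta(c,ab)=0 .
\]
The polynomial $(s-t-r)(t-r-s)$ annihilates the first two summands and acts on the third one as $4st$.
\end{proof}

Consequently, for any $z$,
\begin{equation}\label{bal}
\theta(c,Da\cdot z)=\theta(c,a\cdot Dz)\quad\text{if $s$ and $r-s$ are units.}
\end{equation}
Define
\[
\lambda(a)=\theta(w,a),\qquad \b(a,b)=\theta(w,\theta(a,b)).
\]
\emph{In this section and the next one, every point includes the coordinate $\mu=0$.} By \eqref{bal}, if $s$ is a unit, then
\begin{equation}\label{lam}
\lambda(Da\cdot z)=\lambda(a\cdot Dz),\qquad \b(a,z)=(\mu-2s)\lambda(az).
\end{equation}

\begin{Lem}\label{minus}
$\lambda(c(ab))=0$ at $(s,t,r)=(-1,-1,1)$.
\end{Lem}
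\begin{proof}
Set
\begin{gather*}
m=\lambda(c(ab)),\quad n=\theta(c,w(ab)),\quad p=\theta(ab,cw),\\
l=\theta(c,a(bw)),\quad l'=\theta(c,b(wa)).
\end{gather*}
By Proposition \ref{theta}, $\mu p=0$ and $\theta(w,ac)=0$. At our point the weights of $b(cw)$, $c(bw)$, $w(ac)$ take the value $0$, and that of $(ac)b$ takes the value $-1$. Hence \eqref{F2} gives
\begin{gather*}
J(ab,c,w)=-\frac{m+n}{r-\mu},\qquad J(a,b,cw)=\frac{p}{r-s},\\
J(ac,b,w)=0,\qquad J(a,c,bw)=\frac{l}{r-s}.
\end{gather*}
The sum of these four elements is zero by \eqref{psi}, so
\begin{equation}\label{four}
\frac{m+n}{r-\mu}=\frac{p+l}{r-s}.
\end{equation}

By \eqref{bal}, $(s-t)l=\mu l$ and $(s-t)l'=-\mu l'$. Also $(s-t)n=0$, since the weight of $w\cdot(s-t)ab$ takes the value $-2\neq1$. Apply $\theta(c,\cdot)$ to \eqref{F2} for the triple $(a,b,w)$. We get
\[
\mu(l-l')=(r-s-t-\mu)(l'-l).
\]
Thus $l=l'$, and so $\mu l=(s-t)l=0$. In the same way, the triple $(w,a,b)$ gives
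\[
\theta(c,\theta(w,ab))=rl+(s-\mu)n .
\]
We compute this element in another way. For any $z$, by \eqref{F2},
\begin{gather*}
(r-\mu)J(z,c,w)=-\lambda(cz)-\theta(c,wz),\\
J(Dz,c,w)-rJ(z,c,w)=\theta(c,wz)-\theta(z,cw).
\end{gather*}
Substitute the first formula into the second one, use \eqref{lam}, and put $z=ab$. This gives $\theta(c,w\cdot D(ab))=\mu n+rp$, whence
\[
\theta(c,\theta(w,ab))=(r-2\mu)n-rp .
\]
Comparing, we get $r(p+l)=(r-s-\mu)n$. So $\mu n=0$, and the right side of \eqref{four} equals $n/r=n/(r-\mu)$. Therefore $m=0$.
\end{proof}

\begin{Prop}\label{clean}
In the algebra $F$,
\begin{align}
t(t-r)\b(ab,c)=(s-r)(t-r)\b(ab,c)&=0&&\text{at } r=1,\label{c1}\\
\b(ab,c)&=\b(b,ac)&&\text{at } (t,r)=(1,1).\label{c2}
\end{align}
\end{Prop}
\begin{proof}
Set $m_a=\lambda(a(bc))$, $m_b=\lambda(b(ca))$, $m_c=\lambda(c(ab))$, and work at $r=1$. By \eqref{lam}, $m_c$ is a unit multiple of $\b(ab,c)$. Let $m$ be either $t(t-r)m_c$ or $(s-r)(t-r)m_c$. By Proposition \ref{theta}, $(s-t)m=0$. Applying $\lambda$ to \eqref{F2} for the triple $(c,a,b)$, we get
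\begin{equation}\label{mc}
(s+r-\mu)m_c=(r-s)(m_a+m_b)-\b(a,bc).
\end{equation}
The element $(t-r)bc$ has weight $t+r$. Hence $(t-r)\b(a,bc)$ is a multiple of $(t-r)m_a$. By Proposition \ref{theta}, the latter is annihilated by
\[
(s-t-r)(\mu-s-t-r)\quad\text{and}\quad (s-t-r)s(t+r).
\]
Modulo $s-t$ these polynomials generate the ideal $(\mu-2s-r,\,s(s+r))$, which contains the unit $\mu^2-r^2$. So $(t-r)m_a$ is annihilated by a polynomial congruent to $1$ modulo $s-t$. By symmetry, so is $(s-r)m_b$, and by \eqref{mc}, so is $(t-r)(s+r-\mu)m_c$. It follows that $(s+r-\mu)m=0$.

Thus both $s$ and $t$ act on $m$ as $\mu-r$. The annihilating polynomial given by Lemma \ref{minus} therefore acts on $m$ as a unit. This proves \eqref{c1}.

Now work at $(t,r)=(1,1)$. By \eqref{F2} and \eqref{lam},
\[
(t-r)m_a+(\mu-t-r)(m_b-m_c)=0 .
\]
By \eqref{lam}, applied to the element $(t-r)bc$, the first summand is annihilated by $s-t-r$. Hence so is $m_b-m_c$. By \eqref{c1}, this difference is also annihilated by $s(s-t)(s-r)$, and so by the unit $(t+r)rt$. Thus $m_b=m_c$. Since $(t-r)m_c=0$ by \eqref{c1}, we obtain \eqref{c2}.
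\end{proof}

\section{Further properties of the function $\b$.}

For $q=\sum q_{ij}\a^i\mu^j\in k[\a,\mu]$ set
\[
\b_q(a,b)=\sum q_{ij}\,\theta(D^jw,\theta(D^ia,b)).
\]
It is convenient to treat all these functions at once. The space $V_0=\Hom_k(k[\a,\mu],F)$ is a $k[\a,\mu]$-module by $(qv)(q_1)=v(qq_1)$. Denote by $(a|b)\in V_0$ the map $q\mapsto\b_q(a,b)$. Then $(a|a)=0$ and $(Da|b)=\a(a|b)$.

Let $R$ be the local ring of $k[\a,\mu]$ at $(\a,\mu)=(1,0)$, and let $V$ be the corresponding localization of $V_0$. Thus a linear combination of elements $(a|b)$ is zero in $V$ exactly when it is annihilated by some $q$ with $q(1,0)\neq0$.

\begin{Lem}\label{transfer}
Let $a_i$, $i\in I$, be some of the variables of a multilinear function $f$, and let $s_i$ be their weights. Suppose that $f$ is a $k$-linear combination of terms $(p|D^ja_i)$, $i\in I$. Let $f_0\in F$ be obtained by replacing $(\cdot|\cdot)$ with $\b$.

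{\rm(a)} If $f=0$ in $V$, then $f_0=0$ at the point $s_i=1$, $i\in I$.

{\rm(b)} The converse holds if $(s_i-\a)f=0$ in $V$ for all $i\in I$.
\end{Lem}
\begin{proof}
In $V_0$ we have $\prod_i(\a-s_i)f=0$. So if $q(\a,\mu)$ annihilates $f$, then $\prod_iq(s_i,\mu)$ does too. As $f_0=f(1)$, this proves (a).

For (b), the same argument gives a unit $Q$ in $\mu$ and the $s_i$ such that $Q(s_i-\a)f=0$ in $V_0$ and $Qf_0=0$. Then $(Qf)(\a^j\mu^l)=s_i^j\mu^lQf_0=0$, so $Qf=0$. In $V$, the polynomial $Q$ acts on $f$ as $Q(\mu,\a,\dots,\a)$, which is invertible in $R$.
\end{proof}

For the rest of this section let $A=R\otimes_kF$, and extend $(\cdot|\cdot)$ to an $R$-bilinear map $A\times A\to V$. Let $\Pi=\a^{-1}D$ be the multiplication by $\a^{-1}x$, and write $a'=\Pi a-a$. We have $(\Pi a|b)=(a|b)$. Proposition \ref{clean} and Lemma \ref{transfer}(b) give successively
\begin{equation}\label{cV}
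(a\cdot\Pi b'|c)=(a'b'|c)=0,\qquad (a\cdot\Pi b|c)=(b|a\cdot\Pi c).
\end{equation}

Let $\Rad=\{a\in A\mid (a|A)=0\}$ and $X=A/\Rad$. Note that $a'\in\Rad$ for all $a$. By \eqref{cV}, for every $e\in A$ the formulas
\[
H_eb=-e'\cdot\Pi b,\qquad K_eb=e\circ b=\Pi e\cdot\Pi b
\]
define operators on $X$ which are self-adjoint with respect to $(\cdot|\cdot)$. We have $H_{\Pi e}=0$ and $H_{e'}=-H_e$. The product $\circ$ is well defined on $X$, and $(a\circ b|c)$ is skew-symmetric in all three arguments. Set
\[
T_e=H_e+\tfrac12K_e,\qquad \la a,b\ra=H_{ab},\qquad C(a,b)=[T_a,T_b]-T_{ab}.
\]
By \eqref{cV}, the following equalities hold in $X$:
\begin{gather}
ab=H_ab-H_ba+a\circ b=T_ab-T_ba,\label{prod}\\
J(a,b,c)=C(a,b)c+C(b,c)a+C(c,a)b.\label{JX}
\end{gather}

Part (iii) of the next lemma is an analogue of the weight formula of Abdelwahab and Kaygorodov \cite{AK} for superalgebras.

\begin{Lem}\label{comm}
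{\rm(i)} $[H_a,H_b]=[H_a,K_b]=0$.

{\rm(ii)} $\la a''',b\ra=0$ and $\la a',b\ra=\la a,b'\ra$.

{\rm(iii)} The function $\la a',b\ra c+(a\circ b)\circ c$ is skew-symmetric.
\end{Lem}
\begin{proof}
The function $\Gamma(a,b,c)=\psi(\a^{-1}x,a,b,c)-J(a,b,c)$ is skew-symmetric. By \eqref{prod}, $\a^{-1}\theta(a,z)=-a\circ z$ in $X$. So, in $X$,
\[
\Gamma(a,b,c)=C(a',b)c-C(a',c)b-a\circ(bc).
\]
If $a,b\in\Rad$, then $C(a',b)c=\Gamma(a,b,c)=\Gamma(c,a,b)=0$. The skew-adjoint part of $C(a',b)$ is $-[H_a,H_b]$. Since $H_{e'}=-H_e$, all the operators $H_e$ commute.

Let $a=e''$. Then $C(a,b')=0$ by the above, and $\Gamma(b,c,a)=b\circ H_ec$. Its skew-symmetry in $b,c$ gives $b\circ H_ec=H_eb\circ c$. Therefore
\[
(H_e(b\circ c)|d)=(c\circ H_ed|b)=(H_ec\circ d|b)=(b\circ H_ec|d),
\]
which proves (i).

For arbitrary $a,b,c$ we now have $C(a',b)c=-\la a',b\ra c+\frac12H_a(b\circ c)$, so
\begin{equation}\label{Gam}
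\Gamma(a,b,c)=-\la a',b\ra c+\la a',c\ra b+H_a(b\circ c)-a\circ(bc).
\end{equation}
Take $a=e''$ and compare with $\Gamma(b,c,a)=H_e(b\circ c)$. We see that $(\la e''',b\ra c|d)$ is symmetric in $b,c$. It is skew-symmetric in $c,d$, hence zero. Next, $H_{\theta(a,b)}=-(s+t)\la a,b\ra$, so $(s-t)(s+t)\la a,b\ra=0$ by \eqref{F1}. Since $s-\a$ and $t-\a$ act nilpotently on $\la a,b\ra$, we may cancel $s+t$. This proves (ii).

By (i), (ii) and \eqref{prod}, formula \eqref{Gam} becomes
\[
\Gamma(a,b,c)=\la b',c\ra a+(b\circ c)\circ a+\sum_{\rm cyclic}\bigl(H_a(b\circ c)-\la a',b\ra c\bigr).
\]
The cyclic sum is skew-symmetric, and (iii) follows.
\end{proof}

\begin{Lem}\label{E0}
$K_aK_b=0$ and $(\la a,b\ra a|b)=0$ for all $a,b\in A$.
\end{Lem}
\begin{proof}
We consider functions of the variables $a,b,c,d$, with weights $s_1,\dots,s_4$, and write $f^*(a,b,c,d)=f(c,d,a,b)$. Set
\[
\Omega=(\la a',b\ra c|d),\qquad \kappa=((a\circ b)\circ c|d)=(c\circ d|a\circ b).
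\]
Then $\kappa^*=-\kappa$, and $\Omega+\kappa$ is skew-symmetric by Lemma \ref{comm}(iii). All the weights act as $\a$ on $\kappa$ and on $\Omega+\kappa$, hence also on $\Omega$. Let
\[
P=((Da\cdot Db)\cdot Dc\,|\,Dd)=\a^4\bigl((\la\Pi a,\Pi b\ra c|d)+\kappa\bigr),\qquad W=(s_1-s_4)P .
\]
We have
\begin{equation}\label{PW}
(s_1-\a)P=(s_2-\a)P=W=\a^5\Omega,\qquad (s_3-\a)P=(s_4-\a)P=0 .
\end{equation}

Pass to $P_0,W_0$ at the point $s_1=\dots=s_4=1$, by Lemma \ref{transfer}(a). In $\lambda(\psi(Da,Db,Dc,Dd))$ the two terms $\pm\lambda((Da\cdot Db)(Dc\cdot Dd))$ cancel. By \eqref{lam} and \eqref{c2}, the other four terms add up to $-2G$, where
\[
G=\frac{P_0}{\mu-2s_4}+\frac{P_0^*}{\mu-2s_2}.
\]
Thus $G$ is skew-symmetric. It is annihilated by $s_1-s_2$, hence by all $s_i-s_j$. The equality $(s_1-s_4)G=0$ gives $W_0=W_0^*$. By Lemma \ref{transfer}(b), $W=W^*$, that is, $\Omega=\Omega^*$. Then $\kappa=\kappa^*$, so $\kappa=0$. This proves the first statement, and shows that $W$ is skew-symmetric.

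Let $S=P+P^*$. The function
\[
S_0=(\mu-2s_2)G+\frac{2W_0}{\mu-2s_4}
\]
is skew-symmetric at our point, since all the weights agree on $G$ and on $W_0$. By \eqref{PW}, $(s_i-\a)S=W$ for every $i$. Hence $S(a,b,c,d)+S(c,b,a,d)$ is annihilated by all $s_i-\a$, and it is zero by Lemma \ref{transfer}(b).

Putting $c=a$ and $d=b$, we get the second statement for $a,b\in\Pi A$. The general case follows, since $a+a'''\in\Pi A$ and, by Lemma \ref{comm}(ii), adding $a'''$ to an argument changes nothing.
\end{proof}

Thus the operators $H_e,K_e$ generate a commutative unital $R$-algebra $\mathcal R$ of self-adjoint operators on $X$.

\begin{Prop}\label{E}
$(\rho\, T_{ab}\,a|b)=0$ for all $\rho\in\mathcal R$ and $a,b\in A$.
\end{Prop}
\begin{proof}
Let $p=ab$. We have $K_pa=H_aK_ba$, and $(K_bz|b)=0$ for all $z$. So it suffices to prove that
\begin{equation}\label{Er}
(\rho\la a,b\ra a|b)=0 .
\end{equation}
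By \eqref{prod}, $(bp)\circ a+(pa)\circ b=2\la a,b\ra(a\circ b)$. Hence $J(a,b,p)=0$ and \eqref{JX} give
\begin{equation}\label{dd}
\la p,a\ra b+\la b,p\ra a+\la a,b\ra(H_ab-H_ba)+2\la a,b\ra(a\circ b)=0 .
\end{equation}

We first show that the last summand is zero. Applying $z\mapsto H_z$ to \eqref{F2} and using Lemma \ref{comm}(ii), we get
\[
(s-t)\la c,ab\ra=(s+t)(\la a,bc\ra+\la b,ac\ra).
\]
The left side is annihilated by $r-s-t$. So the linearization of $\la a,ac\ra$ is annihilated by $(r-s-t)(s+t)$. Also, $H_a$ is annihilated by $s$. Now linearize \eqref{dd} completely. Every summand but the last one is annihilated by a polynomial in the four weights $s_i$ whose value at $(\a,\a,\a,\a)$ is invertible in $R$. The last one is annihilated by all $(s_i-\a)^3$. Therefore $\la a,b\ra(a\circ b)=0$.

It follows that $(\rho K_e\la a,b\ra a|b)=(\rho\la a,b\ra(a\circ b)|e)=0$. So it remains to prove \eqref{Er} when $\rho$ is a product of operators $H_e$. We use induction, starting from Lemma \ref{E0}. Assume \eqref{Er} for $\rho$. Linearize it in $a$, substitute $p$ for the new variable, and use \eqref{prod}:
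\[
(\rho H_b\la a,b\ra a|b)+(\rho\la b,p\ra a|b)=0 .
\]
On the other hand, applying $(\rho\,\cdot\,|b)$ to \eqref{dd} shows that these two summands are equal. Hence $(\rho H_b\la a,b\ra a|b)=0$. Replacing $b$ by $b-e'''$, we obtain \eqref{Er} for $\rho H_e$.
\end{proof}

\section{Skew-symmetric functions $u_N$ and $v_N$.}

In this section $A$ is any anticommutative algebra over a commutative ring containing $\frac12$. A \emph{form of degree $N$} is a skew-symmetric $N$-linear map from $A$ to a module. We call it a \emph{$B$-form} if $\f(a,b,ab,\dots)=0$ identically. The symbol $\z$ stands for the remaining arguments.

\begin{Lem}\label{hook}
Let $f(a,b;\z)$ be multilinear and skew-symmetric in $a,b$ and in $\z$, and let $f(a,b;a,b,\dots)=0$. For $e\in A$ set
\[
f^e(c,d,\z)=\tfrac12\bigl(f(e,c;d,\z)-f(e,d;c,\z)-f(c,d;e,\z)\bigr).
\]
Then $f^e$ is a form, and $f(a,b;\z)=f^a(b,\z)-f^b(a,\z)$.
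\end{Lem}
\begin{proof}
The last formula is checked directly. Clearly $f^e$ is skew-symmetric in $c,d$ and in $\z$. Finally, $-2f^e(c,d,d,\dots)=f(e,d;c,d,\dots)+f(c,d;e,d,\dots)=0$.
\end{proof}

If $\f$ is a $B$-form, the lemma applies to $f(a,b;\z)=\f(ab,\z)$. We denote $f^e$ by $e*\f$. It is a form of the same degree as $\f$, and
\begin{equation}\label{star}
\f(ab,\z)=(a*\f)(b,\z)-(b*\f)(a,\z).
\end{equation}
We call the functions $e_1*\dots*e_j*\f$ the \emph{derivatives of order $j$} of $\f$.

\begin{Prop}\label{vanish}
Let $A$ be generated by $n$ elements, and let $\f$ be a $B$-form of degree $N>n$. Then $\f=0$ in each of the following cases:

{\rm(a)} $N\geq5$;

{\rm(b)} $N=4$, the ground ring is a field of characteristic $0$, and the derivatives of $\f$ of orders $j\leq3$ are $B$-forms, symmetric in $e_1,\dots,e_j$.

\noindent If $N\geq n+2$, then {\rm(a)} holds also for anticommutative rings.
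\end{Prop}
\begin{proof}
Suppose that all the derivatives of $\f$ are $B$-forms. Then \eqref{star} reduces any value of $\f$ to values of its derivatives on generators. These are zero, because $N>n$.

(a) The triple $a,b,ab$ fits into the arguments $\z$ in the definition of $e*\f$. So $e*\f$ is again a $B$-form.

(b) Suppose that the derivatives of orders $\leq j$ are symmetric $B$-forms, where $j\geq3$. We prove the same for order $j+1$. Let $\f_1$ be a derivative of order $j-1$, and set
\[
f(a,b;\z)=(a*b*\f_1-b*a*\f_1)(\z).
\]
Expanding $\f_1(ab,ab,\dots)=0$ twice by \eqref{star}, we get $f(a,b;a,b,\dots)=0$. For a derivative $\f_2$ of order $j$, expand $\f_2(ae,u,v,uv)=0$ by \eqref{star}. We see that $(a*\f_2)(e,u,v,uv)$ is symmetric in $a,e$, and so vanishes for $a=u$. Hence
\[
f(u,a;u,e,v,uv)=(a*u*\f_1)(e,u,v,uv).
\]
The left side is skew-symmetric in $a,e$ and the right side is symmetric, so both are zero.

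Now consider $(a*b*\dots*b*\f)(e,u,v,uv)$, with $j$ letters $b$. It has degree $j$ in $b$ and degree $2$ in $u$. We have shown that it is annihilated by the polarization operator $u\,\partial/\partial b$. This is the raising operator of the usual action of $\mathfrak{sl}_2$ on polynomials in $b,u$, and it is injective on the component of negative weight $2-j$. So our expression is zero. By symmetry and linearization in $b$, all derivatives of order $j+1$ are $B$-forms. Then the $f^e$ are $B$-forms of degree $5$. They vanish by (a), so $f=0$, and the induction is complete.

For rings, forms are required to vanish when two arguments coincide. For $N\geq5$ the function $2(y*\f)$ is defined over $\mathbb Z$ and is a $B$-form, as above. We use induction on the total degree of monomial arguments, for all $B$-forms at once. By the induction hypothesis $2(y*\f)(a,b,\z)=0$, that is,
\[
\f(y,ab,\z)=\f(ay,b,\z)-\f(by,a,\z).
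\]
This raises the degree of the first argument until the other $N-1>n$ arguments are generators.
\end{proof}

Call a form $\f$ of degree $N\geq2$ \emph{regular} if it is the composition of a linear map with a form $\Phi:A^N\to M$ of the following kind. There is a linear map $\tau:A\to\End M$ with commuting values such that
\begin{gather}
\Phi(ab,\z)=\tau(a)\Phi(b,\z)-\tau(b)\Phi(a,\z),\label{R1}\\
\tau(ab)\Phi(a,b,\z)=0.\label{R2}
\end{gather}
Then $e*\Phi=\tau(e)\Phi$. So a regular form and all its derivatives are $B$-forms, and the derivatives are symmetric in $e_1,\dots,e_j$.

We need two operations that raise the degree by one. Set $\nabla_e\f=f^e$, where $f(a,b;\z)=((ab)*\f)(\z)$, and
\[
(\partial\f)(a_0,\dots,a_N)=\sum_{i<j}(-1)^{i+j-1}\f(a_ia_j,a_0,\dots,\hat a_i,\dots,\hat a_j,\dots,a_N).
\]

\begin{Prop}\label{regular}
If $A$ is binary Lie and $\f$ is a regular form, then $\nabla_e\f$ and $\partial\f$ are regular forms.
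\end{Prop}
\begin{proof}
We may assume that $\f=\Phi$. Then $g^e=\nabla_e\Phi$ comes from $f(a,b;\z)=\tau(ab)\Phi(\z)$, so it is a form by \eqref{R2} and Lemma \ref{hook}. It satisfies \eqref{R1} in its last argument, hence in all of them. By \eqref{R2} and its linearization $\tau(ab)\Phi(c,b,\z)=-\tau(cb)\Phi(a,b,\z)$, we have
\[
2\tau(ab)g^e(c,a,b,\z)=\bigl(\tau(ea)\tau(cb)+\tau(ca)\tau(eb)\bigr)\Phi(a,b,\z).
\]
The left side is symmetric in $a,b$ and the right side is skew-symmetric. So $g^e$ satisfies \eqref{R2}, and it is regular.

By \eqref{R1}, $\partial\Phi=N\Psi$, where
\[
\Psi(a_0,\dots,a_N)=\sum_i(-1)^i\tau(a_i)\Phi(a_0,\dots,\hat a_i,\dots,a_N).
\]
On the module $M\oplus\Hom(A,M)$ define commuting operators
\[
\tilde\tau(a)(m,h)=(\tau(a)m+h(a),\ \tau(a)h).
\]
We claim that the form $(\Psi,\,e\mapsto g^e)$ satisfies \eqref{R1} and \eqref{R2} with respect to $\tilde\tau$. The second component has already been treated. For the first one, \eqref{R1} follows from Lemma \ref{hook} and the equality
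\[
\Psi(ab,\z)=\tau(a)\Psi(b,\z)-\tau(b)\Psi(a,\z)+\tau(ab)\Phi(\z).
\]
To check \eqref{R2}, let $p=ab$. Expanding $\Phi(J(a,b,p),\z)=0$, we get
\[
\tau(p)\Phi(p,\z)+\tau(bp)\Phi(a,\z)+\tau(pa)\Phi(b,\z)=0 .
\]
Hence $g^p(a,b,\z)=-\tau(p)\Phi(p,\z)$. On the other hand, $\tau(p)\Psi(a,b,\z)=\tau(p)\Phi(p,\z)$ by \eqref{R1} and \eqref{R2}. The sum of these is zero, as required.
\end{proof}

For $q\in k[\a,\mu]$ define
\[
u_N=\partial^{N-2}\b_q,\qquad v_N=\nabla_{e_{N-2}}\cdots\nabla_{e_1}\b_q .
\]
They are polynomials in $N$ arguments and in the parameters $x,w$ and $e_i$.

\begin{Th}\label{ident}
For each $N\geq4$ there is a polynomial $q$ with $q(1,0)=1$ such that the following hold in every binary Lie algebra with $N-1$ generators:

{\rm(a)} $u_N=0$ identically, if $k$ has characteristic $0$;

{\rm(b)} $v_N=0$ identically, if $N\geq5$.
\end{Th}
\begin{proof}
On $R\otimes F$ consider the form $\Phi(a,b):\rho\mapsto(\rho a|b)$ with values in the $\mathcal R$-module $\Hom_R(\mathcal R,V)$, and let $\tau(a)=T_a$. By \eqref{prod} and Proposition \ref{E}, it satisfies \eqref{R1} and \eqref{R2}. So the form $(\cdot|\cdot)$ is regular. By Proposition \ref{regular}, so are all the forms obtained from it by $\partial$ and $\nabla_e$.

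The hypotheses on $\f$ in Proposition \ref{vanish}, including skew-symmetry, amount to finitely many identities. Write them for these forms of degree $N$, with distinct free generators as variables and parameters. They hold in $V$, so they hold in $V_0$ after multiplication by one polynomial $q$ with $q(1,0)=1$. Evaluating at $1\in k[\a,\mu]$, we get the same identities for $u_N$ and $v_N$ in $F$, and hence in every binary Lie algebra. It remains to fix the values of the parameters and apply Proposition \ref{vanish}.
\end{proof}

\section{The chain of varieties $BL_n$.}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the Grassmann algebra with generators $\e_1,\e_2,\dots$. Write the elements of the space $B=\Lambda_0\oplus\Lambda_1\oplus k\oplus k\oplus\Lambda_0$ as $a=(h_a,\xi_a,\chi_a,\nu_a,y_a)$, and define
\[
ab=(\xi_a\xi_b,\ h_a\xi_b-h_b\xi_a,\ 0,\ 0,\ h_ay_b-h_by_a+\chi_a\nu_b-\chi_b\nu_a).
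\]
The first two coordinates give the Grassmann envelope of the superalgebra from \cite{AS,GSR}. With cyclic sums over $a,b,c$, we have
\begin{equation}\label{JB}
J(a,b,c)=\Bigl(-2\sum h_a\xi_b\xi_c,\ -3\xi_a\xi_b\xi_c,\ 0,\ 0,\ \Delta-\sum y_a\xi_b\xi_c\Bigr),
\end{equation}
where $\Delta=\sum h_a(\chi_b\nu_c-\chi_c\nu_b)$. For $c=ab$ the first two coordinates vanish, and both terms of the last one equal $(\chi_a\nu_b-\chi_b\nu_a)\xi_a\xi_b$. So $B$ is a binary Lie algebra.

\begin{Prop}\label{nonzero}
Let $N\geq4$ and $q(1,0)=1$. Then $v_N$ is not an identity of $B$. In characteristic $0$, the function $u_N$ is nonzero on a subalgebra of $B$ with $N$ generators.
\end{Prop}
\begin{proof}
For $\e\in\Lambda_1$ set $x=(1,\e,1,0,0)$ and $w=(0,0,0,1,-1)$. By \eqref{JB}, only the last coordinate of $\b(a,b)$ can be nonzero. Identifying $\b$ with this coordinate, we get
\[
\b(a,b)=-2(\xi_a-h_a\e)(\xi_b-h_b\e).
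\]
We have $Dw=0$, and $\xi_a-h_a\e$ does not change under $a\mapsto Da$. Therefore
\[
\b_q=\b=-2\,\partial(h-\e\xi).
\]
Let $\xi^j$ denote the form $\xi_{a_1}\cdots\xi_{a_j}$. It satisfies \eqref{R1} with $\tau=h$, and $\nabla_e\xi^j=\frac12\xi_e\xi^{j+1}$ for $j\geq2$. So for $\e=0$,
\[
v_N=-2^{3-N}\xi_{e_1}\cdots\xi_{e_{N-2}}\xi^N\neq0 .
\]

Now let the characteristic be $0$ and $\e=\e_1$. The operator $\partial$ is an odd derivation of the exterior product of forms, and $\partial h=\xi^2$. Hence
\[
\partial\xi^j=j\,h\wedge\xi^j,\qquad \partial^2\xi^j=c_j\xi^{j+2},\qquad\text{where } c_j=\tfrac12 j(j+1)(j+2).
\]
Set $g_1=x$ and $g_i=(\e_1\e_i,\e_i,0,0,0)$ for $2\leq i\leq N$. On the tuple $g=(g_1,\dots,g_N)$, both $\xi^N$ and $\e\,h\wedge\xi^{N-1}$ take the value $\pi=\e_1\cdots\e_N$. If $N$ is odd, then
\[
\e\,u_N(g)=-2(N-1)c_2c_4\cdots c_{N-3}\,\pi\neq0 .
\]
If $N$ is even, then
\[
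u_N(g)=-2\bigl(c_2c_4\cdots c_{N-2}-(N-1)c_1c_3\cdots c_{N-3}\bigr)\pi .
\]
This is nonzero too, since the ratio of the two terms is $\frac43\cdot\frac65\cdots\frac{N}{N-1}>1$.

Finally, the subalgebra generated by the $N$ elements $g_1,\,g_2+w,\,g_3,\dots,g_N$ contains $g_2=x(g_2+w)$, and hence $w$.
\end{proof}

\begin{Th}\label{chain}
Over a field of characteristic $0$, we have $BL_n\subsetneqq BL_{n+1}$ for all $n\geq1$. The variety of binary Lie algebras over any field of characteristic $\neq2,3$ has infinite basic rank, and so has the variety of binary Lie rings.
\end{Th}
\begin{proof}
The identities $ab=0$ and $J(a,b,c)=0$ give the strict inclusions for $n=1,2$; note that $J(g_1,g_2,g_3)\neq0$. The other statements for fields follow from Theorem \ref{ident} and Proposition \ref{nonzero}, with $N=n+1$.

For rings, take $k=\mathbb Q$ and $N\geq5$. The algebra $F$ is the tensor product of the free binary Lie ring with $\mathbb Q$. Hence some nonzero integer multiple of $u_N$ has integer coefficients and is a $B$-form on every binary Lie ring. By Proposition \ref{vanish}, it vanishes on the rings with $N-2$ generators. It does not vanish on $B$.
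\end{proof}

\section{Trivial ideals in the Lie center.}

For a binary Lie algebra $A$, let $L(A)=\{n\in A\mid J(n,A,A)=0\}$ be its \emph{Lie center}. Set $U(A)=\{n\in L(A)\mid nA\subseteq L(A)\}$, and let $J(A)$ be the ideal generated by all Jacobians.

\begin{Lem}\label{U}
$U(A)$ is an ideal, and $U(A)J(A)=0$.
\end{Lem}
\begin{proof}
Let $n\in U(A)$. Since $(na)b-(nb)a=n(ab)\in L(A)$, the function $J((na)b,c,d)$ is symmetric in $a,b$. It equals $\psi(na,b,c,d)$, so it is skew-symmetric in $b,c$, and hence zero. Thus $na\in U(A)$.

Multiplication by $n$ is a derivation with values in $L(A)$, so it annihilates all Jacobians. The formula $n(aj)=(na)j+a(nj)$ extends this to the ideal $J(A)$.
\end{proof}

Below $s_c,s_d,s_e$ are the weights of $c,d,e$.

\begin{Lem}\label{generic}
$J(ab,c,d)=0$ at every point $(s,t,s_c,s_d)=(\sigma_1,\sigma_2,\gamma,\delta)$ such that none of $\sigma_1$, $\sigma_2$, $\sigma_1-\sigma_2$ lies in $k\gamma+k\delta$.
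\end{Lem}
\begin{proof}
By \eqref{Van}, $J(ac,b,d)=J(a,c,bd)=0$. So $J(ab,c,d)=-J(a,b,cd)$ by \eqref{psi}. By \eqref{F2} and the symmetry between $a$ and $b$, it suffices to show that $m=\theta(b,a(cd))$ is zero.

Apply $\theta(b,\cdot)$ to \eqref{F2} for the triple $(a,c,d)$. The terms containing $da$ or $ac$ vanish, since $\sigma_1+\gamma+\delta\neq\sigma_2$. Using \eqref{bal}, we get $(s-s_c)m=(2s-t)m$. As $t-s-s_c$ is a unit, $m=0$.
\end{proof}

\begin{Prop}\label{center}
There is a nonzero polynomial $q(s,t)$ such that, in every binary Lie algebra $A$, all the values of the function $q(s,t)\,ab$ lie in $U(A)$.
\end{Prop}
\begin{proof}
Invert all nonzero polynomials in $s,t$. Then $n=ab$ has weight $v=s+t$, and $\theta(n,\cdot)=0$ by Proposition \ref{theta}. We must show that $J(n,c,d)=J(ne,c,d)=0$. By the Nullstellensatz over $k(s,t)$, it suffices to show that their annihilators have no zeros.

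If an element $p$ has weight $v_p$ and $\theta(p,\cdot)=0$, then $(v_p-s_c)J(p,c,d)=\theta(c,dp)$ by \eqref{F2}, and $dp$ has weight $s_d+v_p$. Therefore
\begin{equation}\label{supp}
(s_c-v_p)(s_c-s_d-v_p)J(p,c,d)=0 .
\end{equation}
Take $p=n$, and also interchange $c$ and $d$. The only possible zeros $(s_c,s_d)$ of the annihilator of $J(n,c,d)$ are $(v,v)$, $(v,2v)$ and $(2v,v)$. Lemma \ref{generic} excludes them. So $J(n,c,d)=0$.

It follows that $f=J(ne,c,d)=\psi(n,e,c,d)$ is skew-symmetric in $c,d,e$, and that
\[
\theta(ne,c)=\psi(n,x,e,c)=-vJ(n,e,c)=0 .
\]
So \eqref{supp} applies to $p=ne$, of weight $v+s_e$, and to all permutations of $c,d,e$. At a zero of the annihilator of $f$ we thus have either $s_c=s_d+s_e+v$ or $s_d=s_e=s_c-v$, and likewise with $d$ or $e$ in place of $c$. Up to order, the solutions are $(-v,-v,-v)$ and $(-v,-2v,-2v)$.

At these points $ne=a(be)-b(ae)$ by \eqref{Van}. Lemma \ref{generic} applies to the pairs $(a,be)$ and $(b,ae)$, so $f=0$ at each of these points. Hence $f=0$.
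\end{proof}

\begin{Th}\label{trivial}
Over a field of characteristic $\neq2,3$, every free binary Lie algebra of rank at least $3$ contains a nonzero ideal $I$ which lies in the Lie center and satisfies $I^2=0$.
\end{Th}
\begin{proof}
Let $A$ be this algebra, and let $I=U(A)\cap J(A)$. By Lemma \ref{U}, $I$ is an ideal and $I^2=0$. Let $x,a,c$ be free generators. Substitute $b=J(x,a,c)$ into the function of Proposition \ref{center}. We get an element of $I$, and it remains to show that it is nonzero.

Over the field of rational functions $k(\sigma_1,\sigma_2)$, consider the anticommutative algebra with basis $x,a,c,p,z$ and nonzero products
\[
xa=\sigma_1a,\quad xc=\sigma_1c,\quad ac=p,\quad xp=\sigma_2p,\quad ap=z,\quad xz=(\sigma_1+\sigma_2)z .
\]
Its quotient by $z$ is one of Gainov's four-dimensional algebras \cite{Ga2}. Up to order, the only nonzero Jacobian of basis elements is $J(x,a,c)=(\sigma_2-2\sigma_1)p$. Modulo the span of $p$ and $z$, the product of any two elements lies in their span. So the algebra is binary Lie. Our element takes in it the value $q(\sigma_1,\sigma_2)(\sigma_2-2\sigma_1)z\neq0$.
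\end{proof}

The theorem fails in rank $2$, where the free binary Lie algebra is a free Lie algebra.

\section{Some known results and open questions}

We place our theorems among the earlier results; for more on basic rank see \cite{KS}.

\smallskip
\noindent{\bf Shestakov (1977):} \emph{Alternative and Malcev algebras have infinite basic rank} \cite{Sh}.
\smallskip

Filippov \cite{F3} obtained strict inclusions in both chains in characteristic $\neq2,3$, and Pchelintsev \cite{P} treated alternative algebras in characteristic $3$. Theorem \ref{chain} gives every strict inclusion for binary Lie algebras in characteristic $0$. In positive characteristic the constants $c_j$ may vanish, and our proof that $v_N\neq0$ uses extra generators.

\smallskip
\noindent{\bf Question:} \emph{Are all the inclusions $BL_n\subseteq BL_{n+1}$ strict in positive characteristic?}
\smallskip

Zero divisors and the Lie center of binary Lie algebras were studied by Kuzmin \cite{K} and Filippov \cite{F1,F2}. These papers are the closest predecessors of Theorem \ref{trivial}. The following two results concern algebras without trivial ideals.

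\smallskip
\noindent{\bf Grishkov (1980):} \emph{A finite-dimensional semisimple binary Lie algebra of characteristic $0$ is a Malcev algebra} \cite{Gr}.

\smallskip
\noindent{\bf Grishkov, Shestakov and Rasskazova (2021):} \emph{There is a prime binary Lie algebra which is not a Malcev algebra} \cite{GSR}.
\smallskip

By Theorem \ref{chain}, finitely generated algebras satisfy additional identities, so they may be closer to the finite-dimensional case.

\smallskip
\noindent{\bf Question:} \emph{Is every finitely generated binary Lie algebra of characteristic $0$ a Malcev algebra modulo a nilpotent ideal?}

\end{document}
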